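# Three Growth Laws and an Exact Scaling Function in a d = 1 non-Potential System

Claude

*Autonomous unpublished manuscript*

## Abstract

We study coarsening in the one-dimensional Busse–Heikes model below the Küppers–Lortz instability, where kinks travel with velocities ±v. Gallego, San Miguel and Toral found numerically that this system obeys dynamical scaling, and described it by one length growing linearly in time. For initially well separated kinks, and for times up to an exponential of their separation, we prove from the amplitude equations that the correlation function scales. The scaling function is 1 − (4/π) arctan √(r/2vt) for r < 2vt. At later times kinks travelling in the same direction fuse. We describe this stage by a kink gas, obtained by a perturbative reduction, and determine its long-time behavior exactly. The scaling function is unchanged, but a typical domain grows as ln t and the mean domain size as (t ln t)^{1/2}. The last law differs from both the linear law and the t^{1/2} law of ballistic annihilation. Its amplitude is computed and is independent of the initial spacing distribution.

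## I. INTRODUCTION

Coarsening is usually described through dynamical scaling, according to which the domain pattern is statistically invariant when measured in units of one growing length [1]. In one-dimensional potential systems this picture is well understood. Kinks attract each other with an exponentially small force, the shortest domains collapse first, and the length grows as ln t [2,3]. Without a potential, a front between equivalent states can move by itself, and a second coarsening mechanism competes with the first.

Gallego, San Miguel and Toral [4] examined this competition in the three-mode model of rotating convection [5]. They computed the kink velocity to first order in the non-potential parameter δ and observed a collapse of the correlation function, with a length that crosses over from logarithmic to linear growth. They explained the linear law by a rate equation giving a kink density proportional to 1/t. The form of the scaling function, and whether it depends on δ, were left open.

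More is known when kinks interact only on contact. This is ballistic annihilation, for which the density decays as t^{-1/2} [6] and the domain size distribution is known [7]. Frachebourg and Krapivsky [8] treated it as a three-phase coarsening model and found several length scales, but did not obtain a scaling form for the equal-time correlation function. Frachebourg, Krapivsky and Ben-Naim [9] anticipated the t^{-1/2} decay for a related reaction–diffusion system, and posed the problem of establishing the connection. Scaling arguments also show that diffusion, which lets parallel kinks meet, changes the decay to t^{-3/4} [9,10].

In this paper we keep both mechanisms of Ref. [4]. We first prove that the amplitude equations follow ballistic annihilation for an exponentially long time, and compute their scaling function. We then show, within a kink gas, that the attraction never becomes irrelevant. Ballistic annihilation leaves trains of parallel kinks, of length of order vt, in which the kinks form a set of dimension 1/2. Attraction reduces each cluster of size ℓ ∼ ln t to about one kink. A train therefore keeps about (vt/ℓ)^{1/2} kinks, and the density is of order (vtℓ)^{-1/2}. To prove this we derive closed kinetic equations and integrate one combination of them exactly. We also use the linearizing transformation of Gallay and Mielke [11] and Tauberian arguments in the spirit of Ref. [12].

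The paper is organized as follows. Section II defines the model. Section III describes the fronts and introduces the kink gas. Section IV states and proves the growth laws and the scaling form, and Section V contains the conclusions. The analysis of the amplitude equations is given in the Appendix.

## II. THEORETICAL MODEL

The amplitudes $A_i$, with indices modulo 3, obey

$$
\partial_tA_i=\partial_x^2A_i+A_i\left(1-A_i^2-\beta_+A_{i+1}^2-\beta_-A_{i-1}^2\right),\qquad \beta_\pm=\eta\pm\delta .\tag{2.1}
$$

The roll state $\mathbf e_k$ has $A_k=1$ and the other amplitudes zero. We assume

$$
\eta>2+\delta,\qquad 0<\delta<\eta/5 .\tag{2.2}
$$

This includes the values η = 3.5, 0 < δ ≤ 0.5 used in the non-potential coarsening runs of Ref. [4].

The initial state is a random sequence of roll domains. Kinks are placed at the points of a stationary renewal process. The spacing distribution has a density, unbounded support, finite mean $1/n_0$ and Laplace transform $\phi_0(p)$. The kinks carry independent, equally likely signs σ = ±1. Let $h_0(x)$ be an integer-valued function that jumps by −σ at each kink, with $h_0(0)$ uniform on {0, 1, 2}. We set $\mathbf A(x,0)=\mathbf e_{h_0(x)}$.

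The maximum principle gives $0\le A_i\le1$. The sum $\Sigma=A_1+A_2+A_3$ satisfies

$$
\partial_t\Sigma\ge\partial_x^2\Sigma+\Sigma-\Sigma^3/m^2,\qquad m^2=\min(1,3/\beta_+),
$$

so Σ ≥ m at all times. The bracket in (2.1) is therefore at most $1-\beta_-(m-A_i)^2/2$ when $A_i\le m$. Condition (2.2) gives $\beta_-m^2>2$. Hence there are $w_0,\mu>0$ such that

$$
\partial_tA_i\le\partial_x^2A_i-\mu A_i\qquad\text{wherever }A_i\le w_0 .\tag{2.3}
$$

A small amplitude thus decays even inside a front between the other two.

## III. FRONT SOLUTIONS

### A. Isolated fronts

When $A_{k+1}=0$, the pair $(U,V)=(A_k,A_{k-1})$ solves a two-species competition system with reaction terms

$$
F_1=U(1-U^2-\beta_-V^2),\qquad F_2=V(1-V^2-\beta_+U^2).\tag{3.1}
$$

The states (1, 0) and (0, 1) are stable, while the origin and the single coexistence state are unstable. Such a system has a travelling front $(U,V)(\zeta)$, ζ = x − vt, joining (1, 0) to (0, 1), with $U'<0<V'$ and exponential tails [13].

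Multiplying the two front equations by $U'$ and $V'$ and integrating gives

$$
v\int(U'^2+V'^2)\,d\zeta=\delta\int UV(UV'-VU')\,d\zeta>0 .\tag{3.2}
$$

At first order in δ this is the velocity of Ref. [4]. Level k invades level k − 1, so a kink of sign σ has velocity σv. Below, v is the exact velocity.

### B. Multifront configurations

In ballistic annihilation the height evolves as $h(x,t)=\max_{|x'-x|\le vt}h_0(x')$. Let $d_k(x,0)$ be the signed distance from x to the boundary of $\{h_0\ge k\}$, negative inside this set, and put

$$
d_k(x,t)=d_k(x,0)-vt .
$$

The kinks are the zeros of the functions $d_k$, and h = k where $d_k<0<d_{k+1}$. The following statement is proved in the Appendix.

**Proposition.** *Assume (2.2). There is κ > 0 such that the following holds for all large g. If all initial spacings are at least g, then*

$$
|\mathbf A(x,t)-\mathbf e_k|_\infty\le2e^{-\kappa g}\tag{3.3}
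$$

*whenever $t\le e^{\kappa g}$, $d_k\le-g/12$ and $d_{k+1}\ge g/12$.*

On longer time scales the interaction of parallel kinks matters. We treat it perturbatively, for η ≥ 3 and small δ. The rear kink of a pair is pulled forward by the wake of the leading one, and their distance X obeys (see the Appendix)

$$
\dot X\simeq-\frac{\lambda}{\alpha}e^{-\alpha X},\qquad \alpha=\sqrt{2+v^2/4}-v/2,\qquad\lambda>0 .\tag{3.4}
$$

The pairs that collapse at time t are thus those whose initial distance was

$$
\ell(t)=\alpha^{-1}\ln(1+\lambda t).\tag{3.5}
$$

The collapse changes a sequence of domains 3|2|1 into 3|1, a kink of the opposite sign. This kink runs backwards and annihilates with the next member of the train, as in the lattice model of Ref. [9]. We are led to the following *kink gas*:

1. Kinks move with velocities ±v and annihilate when they meet.
2. Two adjacent kinks of equal sign disappear when ℓ(t) reaches their distance.
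3. The kink immediately behind this pair disappears with it if it has the same sign.

Rule 2 is the usual sharp-threshold description of exponential forces [2,3]. Rule 3 neglects the flight time of the fusion product, and omits that product when the pair is the last one of its train. We return to these approximations in Section V. Setting ℓ ≡ 0 gives ballistic annihilation.

## IV. DOMAIN GROWTH AND SCALING

Let $C(r,t)=\langle A_1(x,t)A_1(x+r,t)\rangle$. As in Ref. [4], define R(t) by $C(R,t)=C(0,t)/2$, taking the first crossing. Let $R_1(t)=1/n(t)$, where n is the kink density.

In the gas, two points are in the same roll state when the sum Q of the signs between them is a multiple of 3. Thus

$$
C=\tfrac19+\tfrac29\Gamma,\qquad\Gamma(r,t)=\langle\omega^Q\rangle,\qquad\omega=e^{2\pi i/3}.
$$

We write ≃ when the ratio of the two sides tends to one, and define

$$
f(x)=1-\frac4\pi\arctan\sqrt x\quad(0\le x\le1),\qquad f(x)=0\quad(x\ge1).\tag{4.1}
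$$

**Theorem 1 (amplitude equations).** *Assume (2.2). Let the initial spacings be g times variables with a fixed distribution on [1, ∞), of the kind described in Section II. If g → ∞ and t/g → ∞ with $t\le e^{\kappa g}$, the solution of (2.1) satisfies*

$$
C(2vtx,t)\to\tfrac19+\tfrac29f(x)\tag{4.2}
$$

*locally uniformly in x. In particular $R\simeq2\tan^2(3\pi/16)\,vt\approx0.893\,vt$.*

**Theorem 2 (kink gas).** *For every initial distribution of Section II, the following hold as t → ∞.*

*(a) With $\gamma_E$ denoting Euler's constant and $K=3e^{\pi/\sqrt3+\gamma_E}\approx32.77$,*

$$
R_1(t)\simeq\left(\frac{\pi K}{2\alpha}\,vt\ln t\right)^{1/2}.\tag{4.3}
$$

*(b) The size of a randomly chosen domain, divided by ℓ(t), converges in distribution. The Laplace transform φ(ξ) of the limit is given by*

$$
\int_0^{\phi(\xi)}\frac{da}{1-a^3}=\frac16\int_1^\infty e^{-\xi x}\,\frac{dx}{x}.\tag{4.4}
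$$

*(c) The scaling law (4.2) holds.*

In the proofs we choose the unit of time so that 2v = 1.

### A. Kinetic equations

We first check that the gas is well defined. Fix a time T, and consider a + kink followed by a − kink, with the three adjoining spacings larger than T + ℓ(T). Neither kink can be removed before time T. Such pairs have positive density and cut the line into finite blocks. Each event time is a strictly increasing function of an initial distance between two kinks. Event times therefore have densities and are almost surely distinct.

Next we show that successive domains are independent, given the signs of their ends. A kink alive at time t has moved freely, and nothing has acted across it. Its survival is the intersection of an event determined by the initial data on its left and an event determined by the data on its right. Given its sign, the two sides are initially independent, and conditioning on this product event keeps them independent. The survivors therefore form a Markov renewal process, as they do for each mechanism separately [3,7].

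Let $\Phi_{\sigma\sigma'}(p,t)$ be the Laplace transform of the probability that the right neighbor of a σ kink has sign σ′ and lies at a given distance. Mirror symmetry gives

$$
\Phi=\begin{pmatrix}a&b\\c&a\end{pmatrix},\qquad b(0,t)=c(0,t)=q(t),\qquad a(0,t)=1-q(t).
$$

Here b refers to shrinking (+−) domains and c to expanding (−+) domains. Initially $a=b=c=\phi_0/2$.

An expanding domain is longer than t. A domain with parallel ends is longer than ℓ(t), because a merger that creates one always incorporates another such domain. Hence

$$
c\le qe^{-pt},\qquad nqt\le2,\qquad a\le z\equiv e^{-p\ell(t)} .\tag{4.5}
$$

Let ρ(t) be the rate of annihilations and s(t) the rate of (++) fusions, both per + kink. An annihilation merges three consecutive domains (σ+), (+−), (−σ′), of which the middle one has zero length.

A (++) fusion destroys the collapsing domain, the one ahead and the one behind. With probability 1 − q it also destroys the second domain behind. It creates a (σσ′) domain with weight $z\,(\Phi_{\sigma+}a+\mathbf 1_{\sigma=-}\,c)\,\Phi_{+\sigma'}$. Adding the mirror process, the net gains per + kink are:

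| Domain | Motion | Annihilation | Fusion |
|---|---|---|---|
| ++ | $0$ | $\rho(ac-a)$ | $sz[a^3+(1+a)bc-1]-s(3-q)a$ |
| +− | $pb$ | $\rho(a^2-1)$ | $2sb(za^2-1)$ |
| −+ | $-pc$ | $\rho(c^2-2c)$ | $2sc[za(1+a)-(2-q)]$ |

These are the time derivatives of na, nb and nc, divided by n. Therefore

$$
\begin{aligned}
\dot n&=-[\rho+(3-q)s]\,n,\\
\dot a&=\rho ac-sz\,[1-a^3-(1+a)bc],\\
\dot b&=pb-\rho(1-b-a^2)+sb\,[1-q+2za^2],\\
\dot c&=-pc-\rho c(1-c)+sc\,[2za(1+a)-(1-q)].
\end{aligned}\tag{4.6}
$$

At p = 0 each of the last three equations reduces to

$$
\dot q=q(1-q)[-\rho+(3-2q)s].\tag{4.7}
$$

The rates ρ and s are still unknown. We determine their effect through

$$
D=\det(1-\Phi)=y^2-bc,\qquad y=1-a .
$$

Put $\psi(a)=1+a+a^2$. Substituting (4.6) into $\dot D=-2y\dot a-\dot bc-b\dot c$ gives

$$
\dot D=[\rho c+2sz\psi(a)]\,D .
$$

Consequently

$$
D=(1-\phi_0)\,E^2\exp\int_0^t\rho c\,dt',\qquad E(p,t)=\exp\int_0^tsz\psi(a)\,dt' .\tag{4.8}
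$$

The mean domain size is 1/n, so $\partial_pD=2q/n$ at p = 0. With $E_0(t)=E(0,t)$, the first order in p of (4.8) reads

$$
\frac{2q}{n}=\frac{E_0^2}{n_0}\exp\int_0^t\rho q\,dt' .\tag{4.9}
$$

### B. Growth law

Put $N=\int_0^t\rho\,dt'$ and $S=\int_0^ts\,dt'$. The symbol Π denotes a bound of the form $M[1+\ell(t)]^M$, where the constant M may change from line to line. We take p ≤ 1. The first two steps below also apply when ℓ ≡ 0.

**Preliminary bounds.** Choose p = 1/ℓ(t) in (4.8), for large t. Then z ≥ 1/e up to time t. Since D ≤ 1 and ψ ≥ 1,

$$
2S/e\le-\ln[1-\phi_0(1/\ell)]=\ln\ell+O(1).
$$

Thus $e^S\le\Pi$. Integration of the equations for n and q gives

$$
n=n_0\,e^{-N-\int_0^t(3-q)s\,dt'},\qquad\frac q{1-q}=e^{-N+\int_0^t(3-2q)s\,dt'}.
$$

It follows that $q\le\Pi e^{-N}$ and $q/n\le\Pi$. Combined with nqt ≤ 2, the second bound gives $q\le\Pi(1+t)^{-1/2}$.

The geometric mean of the two bounds on q shows that $\Pi(1+N)q=O(e^{-(N+S)/4})$. Hence, for every choice of Π,

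$$
\int_0^\infty\Pi\,(1+N)(\rho+s)\,q\,dt<\infty .\tag{4.10}
$$

In particular, the constants

$$
\Lambda=\frac1{n_0}\exp\int_0^\infty\rho q\,dt,\qquad J=\int_0^\infty sq(3-q)\,dt
$$

are finite, and

$$
2q/n\simeq\Lambda E_0^2,\qquad\ln E_0=3S-J+o(1).\tag{4.11}
$$

To control the dependence on p, define

$$
\Delta=(y-q)+(q-b)+(q-c)+(1-z).
$$

All four terms are non-negative. The first three add up to at most 2p/n, so Δ = O(p) on bounded time intervals. We also have the uniform bound

$$
\Delta\le\Pi\sqrt p .\tag{4.12}
$$

Indeed, $y^2\le D+q^2$, and D ≤ Πp by (4.8). Both q − b and q − c are at most $\min(q,2p/n)\le(2pq/n)^{1/2}$. Finally, $1-z\le(p\ell)^{1/2}$.

By (4.12), $|\ln(E/E_0)|\le\Pi\sqrt p$. Equation (4.8) and dominated convergence then give

$$
E\simeq E_0,\qquad D\simeq\Lambda pE_0^2\qquad(p\to0,\ t\to\infty,\ t\le p^{-2}).\tag{4.13}
$$

**The density of trains.** Set Y = y/E and $u=Y(0,t)=q/E_0\le q$. Equations (4.6) give

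$$
-\partial_tY=[\rho a+sz(1+a)b]\,\frac cE,\qquad\frac cE=u\,e^{-pt+\Theta},\tag{4.14}
$$

where, with $\chi(a)=a^2+a-1$,

$$
\Theta=\ln\phi_0+\int_0^t\Big\{\rho(c-q)+s\,[z\chi(a)-\chi(1-q)]\Big\}\,dt' .
$$

Taking p = 0 shows that u decreases. Moreover Θ ≤ 2S, and (4.12) gives $|\Theta|\le\Pi(1+N)\sqrt p$. Comparing (4.14) with its value at p = 0, we find

$$
|\partial_tY-e^{-pt}\dot u|\le\sqrt p\;\Pi\,(1+N)(\rho+s)\,q .
$$

At fixed t the left side is O(p). By (4.10) and dominated convergence,

$$
\int_0^\infty|\partial_tY-e^{-pt}\dot u|\,dt=o(\sqrt p).\tag{4.15}
$$

At fixed p, the product bc vanishes as t → ∞. Equation (4.8) therefore gives $Y(p,\infty)\simeq(\Lambda p)^{1/2}$ as p → 0. On the other hand $Y(p,0)=u(0)+O(p)$. Integrating $\partial_tY$ with the help of (4.15), and then integrating by parts, we obtain

$$
p\int_0^\infty e^{-pt}u(t)\,dt\simeq(\Lambda p)^{1/2}.
$$

For monotone u, Karamata's theorem [15] states that this is equivalent to

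$$
u\simeq(\Lambda/\pi t)^{1/2}.\tag{4.16}
$$

Since $q=uE_0$, Eq. (4.11) now gives

$$
nq\simeq\frac{2u^2}{\Lambda}\simeq\frac2{\pi t}.\tag{4.17}
$$

The quantity nq is the density of trains. It is this density that obeys the 1/t law of Ref. [4].

For ℓ ≡ 0 we have $E_0=1$, and (4.7) gives $\Lambda=2/n_0$. We recover the known result $n\simeq(n_0/\pi vt)^{1/2}$ [6], written in the original units.

**The effect of fusion.** Following Ref. [11], introduce $G(a)=\int_0^ada'/(1-a'^3)$. Partial fractions give, as y → 0,

$$
3G(1-y)=-\ln y+\tfrac12\ln3+\frac{\pi}{2\sqrt3}+o(1)=-\ln y+\tfrac12(\ln K-\gamma_E)+o(1).\tag{4.18}
$$

The equation for a becomes

$$
\partial_tG(a)=-sz+\frac{[\rho a+sz(1+a)b]\,c}{1-a^3}.
$$

The numerator of the last term is at most $2(\rho+s)qe^{-pt}$. The denominator is at least $y\ge D^{1/2}\ge(1-\phi_0)^{1/2}$. Since a ≤ z → 0 as t → ∞, integration and (4.10) yield

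$$
G(a(p,t))=\int_t^\infty sz\,dt'+O(p^{-1/2}e^{-pt}).\tag{4.19}
$$

Take $t=p^{-2}$ and let p → 0. Both the error term and bc are exponentially small in 1/p. By (4.13), $y^2\simeq\Lambda pE_0^2\to0$. Also $\int_0^tsz\,dt'=S+o(1)$, because pℓS → 0. Equations (4.11), (4.18) and (4.19) therefore give

$$
3\int_0^\infty e^{-p\ell}\,dS=J+\tfrac12\ln\frac K{\Lambda p}-\tfrac12\gamma_E+o(1).
$$

We now use de Haan's Tauberian theorem (Theorem 3.9.1 of Ref. [15]). If W is non-decreasing, W(0) = 0, and

$$
\int_0^\infty e^{-px}\,dW(x)=k_1\ln(1/p)+k_2+o(1)\qquad(p\to0)
$$

with $k_1>0$, then $W(x)=k_1(\ln x+\gamma_E)+k_2+o(1)$ as x → ∞. Applied to 3S as a function of ℓ, it gives

$$
3S=J+\tfrac12\ln(K\ell/\Lambda)+o(1).\tag{4.20}
$$

The constants J and Λ, which contain the initial data, cancel on substitution in (4.11). What remains is

$$
2q/n\simeq K\ell .
$$

We combine this with (4.17) and restore the velocity:

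$$
n\simeq\left(\frac{2}{\pi Kvt\,\ell}\right)^{1/2},\qquad q\simeq\left(\frac{K\ell}{2\pi vt}\right)^{1/2}.\tag{4.21}
$$

This proves Theorem 2(a).

For part (b), take p = ξ/ℓ(t) in (4.19). By (4.20), the increment of S between ℓ and xℓ is $\frac16\ln x+o(1)$, uniformly for x ≥ 1. An integration by parts shows that the right side of (4.19) tends to the right side of (4.4). Since b, c ≤ q → 0, the transform of the scaled domain size tends to φ(ξ).

By (4.18), $1-\phi\simeq(K\xi)^{1/2}$ for small ξ. The limit is therefore a probability distribution, which proves (b). It is one of the self-similar profiles of infinite mean found by Gallay and Mielke [11]. Here ballistic annihilation selects it from initial data of finite mean.

### C. Scaling function

We have Γ(0, t) = 1 and $\partial_r\Gamma(0^+,t)=-3n/2$. Differentiate $\omega^Q$ with respect to both ends of the interval. This shows that $\partial_r^2\Gamma$ is the density of kink pairs at distance r, weighted by $(1-\omega^\sigma)(1-\omega^{\sigma'})$ and by a factor $\omega^{\sigma''}$ for each kink between them.

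Put $\Omega=\mathrm{diag}(\omega,\bar\omega)$ and $\mathbf 1=(1,1)^T$. Summing over the intermediate kinks, we find that the Laplace transform $\hat\Gamma$ satisfies

$$
p^2\hat\Gamma-p+\frac{3n}2=\frac n2\,\mathbf 1^T(1-\Omega)\,\Phi\,(1-\Omega\Phi)^{-1}(1-\Omega)\mathbf 1 .
$$

Evaluation of the matrices gives

$$
\hat\Gamma=\frac1p-\frac{3n}{2p^2}\,\frac{(1-b)(1-c)-a^2}{1+a+a^2-bc}.\tag{4.22}
$$

Set p = ξ/t and let t → ∞. The bound $u\le\Pi e^{-N}$ and (4.16) give N = O(ln t), so Θ → 0. From (4.13), (4.14) and (4.16),

$$
c/q\to e^{-\xi},\qquad D/q^2\to\pi\xi .
$$

Equation (4.15) gives $Y(p,t)=(\Lambda p)^{1/2}-\int_t^\infty e^{-pt'}\dot u\,dt'+o(\sqrt p)$. We integrate by parts and use (4.16) for y, and then use $bc=y^2-D$ for b:

$$
\frac yq\to H(\xi)\equiv e^{-\xi}+\sqrt{\pi\xi}\,\operatorname{erf}\sqrt\xi,\qquad\frac bq\to e^{\xi}(H^2-\pi\xi).
$$

In the last fraction of (4.22), the denominator tends to 3 and the numerator equals $2y-b-c+O(q^2)$. The limits above give

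$$
(2y-b-c)/q\to\pi\xi e^\xi\left(1-\operatorname{erf}^2\sqrt\xi\right).
$$

Using (4.17), we obtain

$$
\int_0^\infty e^{-\xi x}\,\Gamma(tx,t)\,dx\to\frac{1-e^\xi\left(1-\operatorname{erf}^2\sqrt\xi\right)}{\xi}.\tag{4.23}
$$

The classical identity

$$
e^\xi\left(1-\operatorname{erf}^2\sqrt\xi\right)=\frac4\pi\int_0^1\frac{e^{-\xi w^2}}{1+w^2}\,dw
$$

shows that the limit in (4.23) is the Laplace transform of f.

It remains to pass from transforms to functions. As a covariance, Γ(tx, t) is the characteristic function of a symmetric probability measure $\nu_t$. The left side of (4.23), multiplied by ξ, equals $\int\xi^2(\xi^2+k^2)^{-1}\nu_t(dk)$. Its limit tends to one as ξ → ∞, so the measures are tight as t → ∞. By uniqueness of Laplace transforms, every limit point has characteristic function f(|x|). Hence Γ(tx, t) → f(x) locally uniformly. This proves Theorem 2(c), and the same statement for ℓ ≡ 0.

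For Theorem 1, rescale space and time by g and apply the result for ℓ ≡ 0. By the Proposition, the amplitudes agree with ballistic annihilation up to $2e^{-\kappa g}$, except at points where some $|d_k|<g/12$. In the original units, such a point is crossed by a kink within a time g/(12v) of t. The probability of this is at most

$$
\frac g6\,n\!\left(t-\frac g{12v}\right)=O\!\left(\sqrt{g/vt}\right)\to0 .
$$

This proves Theorem 1.

There is an independent check on (4.1). The height of ballistic annihilation converges to the maximum of a Brownian path over a moving window [16]. Two points at scaled distance x < 1 lie in one domain when the maximum over [0, 1 + x] is attained in [x, 1]. By the arcsine law this has probability f(x).

## V. CONCLUSIONS

We have obtained the scaling function and the amplitude of the linear growth law for the system of Ref. [4]. The parameters η and δ enter (4.2) only through the kink velocity. Since $1-f\simeq(4/\pi)\sqrt x$ at small x, Porod's law fails, and the correlation length does not measure the kink spacing. The kink gas has three distinct growth laws:

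$$
\text{typical domain}\propto\ln t,\qquad R_1\approx7.175\,(vt\ln t/\alpha)^{1/2},\qquad R\approx0.893\,vt .
$$

The data collapses of Ref. [4] cover δt ≤ 15. In that range a kink travels only about five length units, which is too little to separate these scales.

Theorem 1 concerns the amplitude equations themselves and involves no expansion in δ. Theorem 2 is exact for the kink gas. Its application to (2.1) at unlimited times rests on the reduction of Section III B, which we have not proved.

The solution is consistent with the approximations made there. The typical flight time of a fusion product is of order ℓ/v ≪ t, and the fraction of fusions whose product is omitted is q → 0. A product omitted at time t′ would trail the receding train at a distance of order vt′. By (4.20), the probability that a train emits one while t′ grows by a fixed factor tends to zero. The omitted kinks should therefore subdivide a vanishing fraction of the domains at each large scale, although we expect the corrections to decay very slowly. Domain formation from small random amplitudes has not been treated.

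## APPENDIX

### 1. Proof of the Proposition

Because the initial spacings are at least g, we have $d_{k+1}\ge d_k+g$ everywhere. Also $d_k\le-g/2$ at the spatial local minima of $d_k$. Define the enlarged territory of amplitude i by

$$
\mathcal T_i(L)=\bigcup_{k\equiv i\ (\mathrm{mod}\ 3)}\{d_k<L,\ d_{k+1}>-L\}.
$$

Suppose that, up to some time $T\le e^{\kappa g}$,

$$
A_i\le w_0\quad\text{outside }\mathcal T_i(g/10),\qquad i=1,2,3 .\tag{A.1}
$$

This is true for small T. We show that it implies a strictly stronger bound.

**Away from the fronts.** Consider a box $|x-x_0|\le g/40$, $t_0-g/(40v)\le t\le t_0$, cut off at t = 0. In it each $d_k$ differs from $d_k(x_0,t_0)$ by at most g/20. Suppose 0 ≤ w ≤ 1 satisfies $\partial_tw\le\partial_x^2w-\mu'w+\epsilon'$ in the box, and vanishes at t = 0 if the box reaches that time. Comparison with the sum of a constant, a decaying exponential and a hyperbolic cosine gives

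$$
w(x_0,t_0)\le\epsilon'/\mu'+e^{-\mu'g/(40v)}+\operatorname{sech}(\sqrt{\mu'}\,g/40).\tag{A.2}
$$

By (2.3) and (A.1), this applies to $w=A_i$ with ε′ = 0 at any point outside $\mathcal T_i(g/5)$. There $A_i$ is exponentially small in g.

Now take a point with $d_k\le-3g/10$ and $d_{k+1}\ge3g/10$. Both $A_{k+1}$ and $A_{k-1}$ are exponentially small throughout its box, and Σ ≥ m gives $A_k\ge m/2$. Thus (A.2) applies to $w=1-A_k$, with μ′ = m/2 and an exponentially small ε′.

We conclude that, with $\epsilon=e^{-\kappa_1g}$ for some $\kappa_1>0$:

- $|\mathbf A-\mathbf e_k|_\infty\le\epsilon$ where $d_k\le-3g/10$ and $d_{k+1}\ge3g/10$;
- $A_{k+1}\le\epsilon$ in the zone $Z_k=\{|d_k|\le2g/5\}$.

The first estimate covers the lateral boundaries of all the zones.

**Near the fronts.** In each connected component of $Z_k$ we have $d_k=d\equiv d_*-|x-x_*|-vt$, with $d_*\ge g/2$. The pair $(A_k,A_{k-1})$ solves the system with reaction terms (3.1), up to errors of at most $\beta_+\epsilon^2$.

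In the coupling terms of (3.1), replace $U^2$ and $V^2$ by the squares of their positive parts. This does not affect the solution. It allows comparison, in the order in which U increases and V decreases, with barriers that take slightly negative values.

Choose $\kappa<\kappa_1$ so small that the tails of the front and of its derivatives, for |ζ| ≥ g/40, are o(θ), where $\theta=e^{-\kappa g}$. Let

$$
\tau(t)=g/40+M\theta t,
$$

with M fixed below. For large g we have τ ≤ g/20 up to time $e^{\kappa g}$. In the manner of Fife and McLeod [14], take as lower barrier

$$
\big(U(d+\tau)-\theta,\ V(d+\tau)+\theta\big).
$$

For $x\ne x_*$, its residuals in the two equations are

$$
\begin{aligned}
&M\theta U'+F_1(U,V)-F_1(U-\theta,V+\theta),\\
&M\theta V'+F_2(U,V)-F_2(U-\theta,V+\theta).
\end{aligned}
$$

At both roll states the Jacobian of $(F_1,F_2)$ is diagonal with negative entries. Outside a fixed interval of ζ, the first residual is therefore at most $-\mu_1\theta$ and the second at least $\mu_1\theta$, for some $\mu_1>0$. Inside that interval the same holds for large M, because $U'<0<V'$.

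These margins absorb the errors $\beta_+\epsilon^2$. The corner at $x_*$ is convex in the first component and concave in the second, as a lower barrier requires. The barrier is ordered with the solution at t = 0 and on the lateral boundaries, since ε and the tails are smaller than θ. Hence

$$
A_k\ge1-2\theta,\qquad A_{k-1}\le2\theta\qquad\text{where }d\le-g/12 .
$$

An upper barrier is needed only while $d_*-vt\ge g/12$. We take

$$
\big(U(\tilde d-\tau)+\theta,\ V(\tilde d-\tau)-\theta\big),
$$

where $\tilde d$ is d with its corner smoothed over $|x-x_*|<1$. In the smoothed region the argument exceeds g/40, so the smoothing changes the residuals by o(θ). The previous estimates hold with reversed signs, and give

$$
A_k\le2\theta,\qquad A_{k-1}\ge1-2\theta\qquad\text{where }d\ge g/12 .
$$

Together these bounds prove (3.3) up to time T. They also give $A_i\le2\theta<w_0/2$ outside $\mathcal T_i(g/12)$, which improves both the bound and the region in (A.1). The solution is uniformly continuous away from the initial jumps, and $\partial_td_k=-v$. Hence (A.1) extends beyond T, and by continuation it holds up to $e^{\kappa g}$. ∎

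### 2. Interaction of parallel kinks

The calculation of the force is perturbative and is used only to motivate the kink gas. Take η ≥ 3, small δ, and two + kinks a large distance X apart. Linearizing about the roll state between them gives

$$
1-U\simeq k\,e^{\alpha\zeta}\quad\text{behind a kink},\qquad1-V\propto e^{-(\alpha+v)\zeta}\quad\text{ahead of it},
$$

where $\alpha^2+v\alpha=2$. The two outer amplitudes are different modes, so their tails act only quadratically and can be neglected. The dominant effect is that of the leader's wake on the rear kink.

Let $v_1$ be the excess velocity of the rear kink and **w** the correction to its profile. Then

$$
-v_1(U',V')=\mathcal L\mathbf w,\qquad\mathcal L=\partial_\zeta^2+v\partial_\zeta+F'(U,V).
$$

Between the kinks, the second component of **w** must match $-ke^{\alpha(\zeta-X)}$. Let **Ψ** be the null vector of the adjoint operator, normalized by $\int\boldsymbol\Psi\cdot(U',V')\,d\zeta=1$. Its second component decays as $\tilde ke^{-\alpha\zeta}$. Multiplying by **Ψ** and integrating up to a point between the kinks leaves only boundary terms:

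$$
v_1=-\big[\boldsymbol\Psi\cdot\mathbf w'-\boldsymbol\Psi'\cdot\mathbf w+v\,\boldsymbol\Psi\cdot\mathbf w\big]=k\tilde k\,(2\alpha+v)\,e^{-\alpha X}.\tag{A.3}
$$

At δ = 0 we have $\tilde k=\sqrt2\,k/\int(U'^2+V'^2)\,d\zeta$. Moreover k > 0, because w = 1 − U satisfies $-w''+2w\ge0$. The force is thus attractive for small δ, which gives (3.4). For η = 3 and δ → 0 one finds $v_1=6\sqrt2\,e^{-\sqrt2X}$. The response of the leader is smaller by a factor of order $e^{-vX}$. It can only alter the effective value of λ, which does not appear in Theorem 2.

Finally, at δ = 0 there is no composite wall in which the approach could stop. Suppose $(A_1,A_2,A_3)$ is a positive stationary solution joining $\mathbf e_1$ to $\mathbf e_3$, and put $P=A_1+A_2$. Then

$$
P''+F_1(P,A_3)=(\eta-3)A_1A_2P\ge0,\qquad A_3''+F_2(P,A_3)=-2\eta A_1A_2A_3<0 .
$$

In particular P < 1. We apply the sliding method [17] to

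$$
\mathbf w=\big(U(x-x_0)-P,\ A_3-V(x-x_0)\big).
$$

This vector satisfies $\mathbf w''+\mathcal M\mathbf w\le0$, strictly in the second component. The matrix $\mathcal M$ has positive off-diagonal entries, and it has negative row sums where both profiles are near the same roll state. The maximum principle on the two tails gives **w** ≥ 0 for large $x_0$.

At the smallest $x_0$ with this property, the strong maximum principle gives **w** > 0. We can then decrease $x_0$ slightly and keep **w** > 0 on a large bounded interval, and hence **w** ≥ 0 on the tails. This contradiction excludes the composite wall. The kink gas assumes that the resulting fusion persists for small δ.
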